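# Radiation damping of lattice kinks at every order of resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study small oscillations of a static kink in a discrete nonlinear wave equation, such as the discrete sine-Gordon or $\phi^4$ equation. Kevrekidis and Weinstein formally derived a dispersive normal form for the internal modes. We prove that such a normal form governs true solutions, with the actual quadratic and cubic nonlinearities and for a resonance of any order $N$. Under finitely many nondegeneracy conditions, and for an open set of prepared data of amplitude $\varepsilon$, we obtain the following.

(i) A mode whose $N$-th harmonic is the first in the phonon band has amplitude $\varepsilon(1+c\varepsilon^{2N-2}t)^{-1/(2N-2)}$ up to time $\varepsilon^{-2N+\theta}$, for every $\theta>0$. The constant $c\ge0$ is given by Fermi's golden rule.

(ii) Several excited modes obey power equations in which some modes can gain energy.

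(iii) For the strongly discrete $\phi^4$ equation, a fifth order resonance converts the shape mode into the Goldstone mode.

## 1. Introduction

Kinks on a lattice do not move freely. In the simulations of Peyrard and Kruskal [PK], a travelling kink sheds phonons, is captured by the Peierls–Nabarro potential, and then oscillates for a very long time. We study these final oscillations for

$$\ddot u_n=(\Delta u)_n-d^{-2}V'(u_n),\qquad n\in\mathbb Z. \tag{1.1}$$

The main examples are $V=1-\cos u$ (SG) and $V=\frac14(1-u^2)^2$ ($\phi^4$).

Kevrekidis and Weinstein [KW] proved that an internal mode continues to a time periodic wobbling kink if none of its harmonics lies in the phonon band. In the resonant case they gave a formal normal form. For the SG Goldstone mode it predicts decay like $t^{-1/4}$, $t^{-1/6}$ or $t^{-1/8}$, depending on $d$.

Rigorous results on radiation damping begin with Soffer and Weinstein [SW]. Higher resonances in three dimensions are treated in [BC, LLY]. On the line, virial methods give local decay near kinks, without pointwise rates in time [KMM, CM, CLY]. Rates are known for a second harmonic resonance. Delort and Masmoudi [DM] reach time $\varepsilon^{-4+\theta}$ for odd perturbations of the $\phi^4$ kink, and [CDKP] reach all times when the nonlocalized nonlinearity is quartic. The asymptotic stability theorems on $\mathbb Z$ that we know [CT, KPS, B, M] need a nonlinearity of degree at least seven, which excludes SG and $\phi^4$.

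Our results give the following picture.

*(1) An internal mode with first resonant harmonic $N$ follows the predicted law through its lifetime $\varepsilon^{2-2N}$, and for a further factor of almost $\varepsilon^{-2}$ in time (Theorem 3.1).* To our knowledge this is the first proof of a damping law for the lattice models. It also appears to be the first for $N\ge3$ in one dimension with a cubic nonlinearity.

*(2) With all modes excited, their powers obey*

$$\dot P_j=-\sum_{\mu\ \mathrm{resonant},\ |\mu|=N}\mu_j\,\Gamma_\mu P^{[\mu]},\qquad \Gamma_\mu\ge0 \tag{1.2}$$

*(Theorem 3.2).* The tables of [KW] have $\dot P_j\le0$ throughout. In fact a resonance with $\mu_j<0$ pumps mode $j$, an effect known for the discrete NLS equation [M].

*(3) For $\phi^4$, all hypotheses and the positivity of $\Gamma_\mu$ hold for small $d$, with $N=5$. They also hold for large $d$ and odd data, with $N=2$ (section 6).*

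The main difficulty is to show that the emitted radiation does not come back. Its $\ell^2$ norm is of order $\varepsilon$. Strichartz estimates on $\mathbb Z$ control such a cubic wave only up to time $\varepsilon^{-3}$, less than the lifetime if $N\ge3$. We must therefore use its small amplitude, although its frequency drifts as the mode decays. We do this with a class of slowly chirped wave trains that is closed under products and under the free flow.

The other tools are borrowed. They are Birkhoff normal forms [BC], outgoing resolvent expansions [SW], approximate invariant profiles in the spirit of [CM], and Shatah's removal of quadratic terms [S].

The paper is arranged as follows.

- Section 2 gives the setting and the linear estimates.
- Section 3 states the results.
- Section 4 constructs the normal form.
- Section 5 controls the radiation.
- Section 6 completes the proofs and treats $\phi^4$.
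- Section 7 lists what remains open.

### 1.1 Notation

- $\|\cdot\|$ is the $\ell^2$ norm, $\|h\|_\sigma=\|\langle n\rangle^\sigma h\|$, and $\|\cdot\|_\infty$ is the supremum norm. Also $\langle f,g\rangle=\sum\bar f_ng_n$.
- $\mathcal S$ is the space of rapidly decreasing sequences.
- $1_+$ and $1_-$ are the indicators of $n>0$ and $n\le0$.
- For $\mu\in\mathbb Z^J$, $|\mu|=\sum|\mu_j|$ and $P^{[\mu]}=\prod P_j^{|\mu_j|}$. We write $z^\mu=\prod z_j^{\mu_j}$, where $z_j^{-q}$ means $\bar z_j^{\,q}$.
- Implicit constants do not depend on $\varepsilon$ or $t$.

## 2. Discrete wave equations

### 2.1 General background

Let $V$ be smooth. Let $K$ be a static solution with limits $K^\pm$ at which $V'=0$ and $V''=m^2d^2>0$. These limits are hyperbolic, so they are approached exponentially. With $u=K+v$, equation (1.1) becomes

$$\ddot v+Hv+\mathcal N(v)=0,\qquad H=-\Delta+d^{-2}V''(K),$$

where $\mathcal N(v)=O(v^2)$. Put

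$$\varpi(k)=\big(m^2+4\sin^2(k/2)\big)^{1/2},\qquad \mathcal B=[m,\sqrt{m^2+4}\,],\qquad B_0=(m^2-\Delta)^{1/2}.$$

**(H1)** *$H$ is strictly positive, and $H\psi=\lambda^2\psi$ has no nonzero bounded solution when $\lambda$ is an endpoint of $\mathcal B$.*

Then $B=H^{1/2}$ has continuous spectrum $\mathcal B$, with projection $\Pi$. It has finitely many simple eigenvalues $\omega_1,\dots,\omega_J\notin\mathcal B$, with real normalized eigenvectors $\xi_j\in\mathcal S$. The variable $a=(B/2)^{1/2}v+i(2B)^{-1/2}\dot v$ satisfies

$$i\dot a=Ba+(2B)^{-1/2}\mathcal N(v),\qquad v=(2B)^{-1/2}(a+\bar a). \tag{2.1}$$

The energy is $\mathcal H=\langle a,Ba\rangle+\sum_nU_n(v_n)$, where $U_n'=\mathcal N_n$ and $U_n(0)=0$. It is comparable to $\|a\|^2$ near zero, so small solutions stay small for all time. The *mode powers* are $P_j=|\langle\xi_j,a\rangle|^2$.

### 2.2 Linear estimates

Let $\mathcal O$ be the span of $\Pi\mathcal S$ and of the outgoing vectors $(B-\lambda-i0)^{-q}\Pi G$, with $G\in\mathcal S$, $q\ge1$ and $\lambda$ interior to $\mathcal B$.

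**Lemma 2.1.** *Let $G\in\mathcal S$, let $\lambda$ be interior to $\mathcal B$, and let $\chi$ be smooth with support interior to $\mathcal B$.*

*(a) The operators $1-\Pi$ and $B^s-B_0^s$ have kernels that decrease rapidly on $\mathbb Z^2$. Smooth functions of $B$ preserve $\mathcal S$. The groups $e^{-itB}$ and $e^{-itB_0}$ grow at most polynomially in weighted norms.*

*(b) For large $\sigma$, $\|e^{-itB}\Pi h\|_{-\sigma}\lesssim\langle t\rangle^{-3/2}\|h\|_\sigma$. With $\chi(B)$ in place of $\Pi$, any power of $t$ is obtained by enlarging $\sigma$.*

*(c) If $F\in\mathcal O$ and $\sigma$ is large, then $\|e^{-itB}F\|_{-\sigma}\lesssim\langle t\rangle^{-3/2}$ for $t\ge0$.*

*(d) If $\langle G,\delta(B-\lambda)G\rangle=0$, then $(B-\lambda-i0)^{-1}\Pi G\in\mathcal S$.*

*(e) There is $\tilde G\in\mathcal S$, with Fourier support in $\varpi^{-1}(\operatorname{supp}\chi)$, such that $\|e^{-itB}\chi(B)G-e^{-itB_0}\tilde G\|\lesssim\langle t\rangle^{-2}$ for $t\ge0$.*

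*Proof.* The first claim in (a) follows from Cauchy's formula, the resolvent identity and the exponential decay of resolvent kernels. Hence the iterated commutators of $B$ with $n$ are bounded, which gives the other two.

We use the following facts from [EKT, §3]. The Jost solutions $\psi_n^\pm(k)\sim e^{\pm ikn}$ are smooth in $k$, with derivatives polynomially bounded in $n$. By (H1) their Wronskian $W$ has no real zeros. For $0<k<\pi$, the kernel of $(H-\varpi(k)^2-i0)^{-1}$ is $\psi_n^+\psi^-_{n'}/W$ when $n\ge n'$.

The kernel of $e^{-itB}\Pi$ is therefore a constant multiple of

$$\int_{-\pi}^\pi e^{-it\varpi(k)}\psi_n^+\psi_{n'}^-\,\frac{\sin k}{W(k)}\,dk .$$

The amplitude vanishes at the two nondegenerate critical points of $\varpi$, so stationary phase gives (b).

For (c), take $\chi=1$ near $\lambda$. The part of $F$ cut off by $1-\chi(B)$ lies in $\Pi\mathcal S$. The rest is a combination of integrals $\int_0^\infty s^{q-1}e^{-is(B-\lambda)}\chi(B)G\,ds$, to which (b) applies.

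In (d), the hypothesis means $\sum\psi_n^\pm G_n=0$. The resolvent kernel then gives rapid decay at both ends.

For (e), use Cook's formula

$$\tilde G=\chi(B)G-i\int_0^\infty e^{isB_0}(B-B_0)e^{-isB}\chi(B)G\,ds .$$

The integrand decays rapidly in every weighted norm. The support statement is the intertwining property of the wave operator. ∎

Fix $\sigma$ large enough for the finitely many uses below. Put

$$\mathcal D\Psi=-i\int_0^te^{-i(t-s)B}\Pi\Psi\,ds,\qquad \mathcal D_0\Psi=-i\int_0^te^{-i(t-s)B_0}\Psi\,ds,$$

and let $X=L^\infty_t\ell^2\cap L^2_t\ell^2_{-\sigma}$ and $Y=L^1_t\ell^2+L^2_t\ell^2_\sigma$. Part (b), a $TT^*$ argument and Minkowski's inequality give

$$\|e^{-itB}\Pi h\|_X\lesssim\|h\|,\qquad \|\mathcal D\Psi\|_X\lesssim\|\Psi\|_Y. \tag{2.2}$$

Duhamel's formula for $\Pi h$ gives the identity

$$\mathcal D(i\partial_t-B_0)h=\Pi h-e^{-itB}\Pi h(0)+\mathcal D(B-B_0)h. \tag{2.3}$$

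## 3. Resonances and radiation damping

Let the set $\mathcal J$ of *excited* modes be either a single index or all indices. Call $\mu\in\mathbb Z^J$ *resonant* if $\mu\cdot\omega\in\mathcal B$. We suppose that some resonant $\mu$ is supported in $\mathcal J$, and let $N\ge2$ be the least $|\mu|$ among these. For a single mode, this is exactly the case excluded by the existence theorem of [KW].

Let $\mathcal K$ be the set of $k\in(0,\pi)$ such that $\varpi(k)=\mu\cdot\omega$ for some $\mu$ supported in $\mathcal J$ with $|\mu|\le3N$. We assume finitely many non-equalities.

**(H2)** *If $0<|\mu|\le3N$, then $\mu\cdot\omega$ is neither zero nor an endpoint of $\mathcal B$.*

**(H3)** *If $k_1,k_2,k_3\in\mathcal K$ and $k_3\notin\{k_1,k_2\}$, then $\varpi(k_1)+\varpi(k_2)-\varpi(k_3)\ne\varpi(k_1+k_2-k_3)$.*

The damping coefficients come from a recursion over $\nu$ supported in $\mathcal J$. Put $\Phi_{\pm e_j}=(2\omega_j)^{-1/2}\xi_j$. Let $\mathcal G_\nu$ be the coefficient of $z^\nu$ in the Taylor series of $\mathcal N\big(\sum_{0<|\nu'|<|\nu|}z^{\nu'}\Phi_{\nu'}\big)$, and set

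$$\Phi_\nu=-\big(H-(\nu\cdot\omega)^2\big)^{-1}\mathcal G_\nu,\qquad 2\le|\nu|<N. \tag{3.1}$$

For resonant $\mu$ with $|\mu|=N$, define

$$\Gamma_\mu=2\pi\big\langle\mathcal G_\mu,\delta\big(H-(\mu\cdot\omega)^2\big)\mathcal G_\mu\big\rangle\ge0. \tag{3.2}$$

In section 4.1 we construct a polynomial $\Phi(x)=\sum_{j\in\mathcal J}x_j\xi_j+O(|x|^2)$ in $x,\bar x$, of degree less than $N$. It is the Poincaré–Lindstedt expansion of the oscillation, cut off before the first resonant term. Fix $A>0$ and $0<\theta\le1$. We consider data with

$$\|a(0)-\Phi(x_0)\|\le A\varepsilon^N,\qquad x_0\in\mathbb C^{\mathcal J},\quad |x_0|=\varepsilon. \tag{3.3}$$

The perturbation in (3.3) need not be localized. For $N=2$ the map $\Phi$ is linear, so (3.3) includes data that excite only the modes in $\mathcal J$.

**Theorem 3.1 (one excited mode).** *Let $\mathcal J=\{j\}$, assume (H1)–(H3), and put $\Gamma=\Gamma_{Ne_j}$. For small $\varepsilon$, data (3.3), and $0\le t\le\varepsilon^{-2N+\theta}$,*

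$$P_j(t)=\frac{\varepsilon^2\,\big(1+O(\varepsilon^{\theta/2})\big)}{\big(1+N(N-1)\Gamma\varepsilon^{2N-2}t\big)^{1/(N-1)}},$$

$$\|a-\langle\xi_j,a\rangle\xi_j\|_\infty\lesssim P_j(t)+\varepsilon^N\log(1/\varepsilon).$$

The right side of the second estimate is $o(P_j^{1/2})$. So the law describes the size of the whole perturbation, uniformly on the lattice.

**Theorem 3.2 (all modes excited).** *Let $\mathcal J=\{1,\dots,J\}$ and assume (H1)–(H3). For small $\varepsilon$ and data (3.3), there are functions $p_j=P_j+O(\varepsilon^3)$ such that, for $0\le t\le\varepsilon^{-2N+\theta}$,*

$$p_j(t)=p_j(0)-\sum_{\mu\ \mathrm{resonant},\ |\mu|=N}\mu_j\Gamma_\mu\int_0^tp^{[\mu]}ds+O\big(\varepsilon^{2N+2}t+\varepsilon^{2N}t^{1/2}\big). \tag{3.4}$$

*The error is $o(\varepsilon^2)$ throughout. For $t\le A\varepsilon^{2-2N}$, $P$ is within $O(\varepsilon^3)$ of the solution of (1.2) with the same initial value.*

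Neither theorem assumes that a golden rule coefficient is nonzero, either for the excited modes or for the others.

## 4. The dispersive normal form

### 4.1 Birkhoff normal form

Write $a=\sum z_j\xi_j+f$ with $f=\Pi f$. Call a polynomial in $z,\bar z,f,\bar f$ *localized* if its kernels in the $f$ variables decrease rapidly in all lattice indices. Let $U_\pm$ be the limits of $U_n$ as $n\to\pm\infty$, and put

$$\mathcal U_\infty(f)=\sum_\pm\sum_n1_\pm(n)\,U_\pm\Big(\big((2B_0)^{-1/2}(f+\bar f)\big)_n\Big).$$

**Lemma 4.1.** *There is a smooth canonical map $\mathcal T$ near zero, with $\|\mathcal T(z,f)-(z,f)\|\lesssim(|z|+\|f\|_\infty)^2$, such that*

$$\mathcal H\circ\mathcal T=\mathcal Z(|z_1|^2,\dots,|z_J|^2)+\langle f,Bf\rangle+\mathcal P_1+\mathcal P_2+\mathcal U_\infty(f)+\mathcal R .$$

*Here $\mathcal Z$ is a real polynomial and $\nabla\mathcal R=O((|z|+\|f\|)^{3N})$. The term $\mathcal P_2$ is localized, at least cubic, and at least quadratic in $f$. Finally,*

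$$\mathcal P_1=2\operatorname{Re}\sum_\mu\langle f,G_\mu(z)\rangle,\qquad G_\mu(z)=\sum_{\beta-\beta'=\mu}z^\beta\bar z^{\beta'}G_{\beta\beta'},\qquad G_{\beta\beta'}\in\Pi\mathcal S .$$

*Only resonant $\mu$ occur, and every coefficient present has*

$$\Gamma_{\beta\beta'}:=2\pi\langle G_{\beta\beta'},\delta(B-\mu\cdot\omega)G_{\beta\beta'}\rangle>0 .$$

*For $\mu$ supported in $\mathcal J$ with $|\mu|=N$, this number equals $\Gamma_\mu$ for the monomial $z^\mu$. If that monomial is absent, then $\Gamma_\mu=0$.*

*Proof.* By Lemma 2.1(a), the Taylor terms of $\mathcal H-\mathcal U_\infty$ of degree at least three are localized. The Poisson bracket of a localized polynomial with any Taylor term of $\mathcal H$ is localized. So this structure survives composition with the time one flow of a localized polynomial.

We remove terms successively in degrees $3,\dots,3N$. A monomial $z^\beta\bar z^{\beta'}$ with $\beta\ne\beta'$ is removed by dividing by $\mu\cdot\omega$, which is nonzero by (H2). A term $z^\beta\bar z^{\beta'}\langle f,G\rangle$ is removed whenever $(B-\mu\cdot\omega-i0)^{-1}G\in\mathcal S$. This holds if $\mu$ is not resonant and, by Lemma 2.1(d), if $\Gamma_{\beta\beta'}=0$. The generating vector fields are localized and at least quadratic, which gives the bound on $\mathcal T$.

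For the last claim, let the excited variables $x$ evolve under $\mathcal Z$, with all other variables zero. The image under $\mathcal T$ solves (2.1) up to the residual $-\sum_\mu G_\mu(x)+O(|x|^{N+1})$. Corrections to the frequencies carry a factor $|x_j|^2$, so they do not affect the coefficient of any $x^\nu$. The coefficients of $v$ with $|\nu|<N$ therefore satisfy (3.1). At $x^\mu$ we get

$$G_{\beta\beta'}=(2B)^{-1/2}\mathcal G_\mu+(B-\mu\cdot\omega)a_\mu,\qquad a_\mu\in\mathcal S .$$

The last term does not contribute to $\Gamma_{\beta\beta'}$, and (3.2) follows. ∎

We define $\Phi(x)$ as the Taylor polynomial of degree $N-1$ of $\mathcal T$ restricted to the excited variables. From now on $(z,f)$ denote the new coordinates. We write $\mathcal P=\mathcal P_1+\mathcal P_2$ and $\Omega_j=\partial_j\mathcal Z$.

### 4.2 Outgoing solutions and the power equations

We next solve the equations formally, omitting $\mathcal U_\infty$ and imposing the outgoing condition on $f$.

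In the polynomials in $\zeta,\bar\zeta$, $\zeta\in\mathbb C^J$, let $\mathfrak m$ be the ideal of those vanishing at zero. Let $\mathcal I\subset\mathfrak m^2$ be generated by the monomials of $\mathcal P_1$ and their conjugates. Put $\mathcal I_j=\{h:\bar\zeta_jh\in\mathcal I\}$. Then

$$\mathcal I\subset\mathcal I_j\subset\mathfrak m,\qquad \partial_{\bar\zeta_j}\mathcal I\subset\mathcal I_j,$$

and every first derivative of an element of $\mathcal I_j\mathcal I$ lies in $\mathcal I_j$. A vector valued polynomial belongs to an ideal if all its monomials do.

**Lemma 4.2.** *There are polynomials $Z(\zeta)=\zeta+O(|\zeta|^2)$, $F(\zeta)$, $S(\zeta)$ of degree less than $3N$, and polynomials $\Lambda_j(|\zeta_1|^2,\dots,|\zeta_J|^2)$, with the following properties. The coefficients of $F$ lie in $\mathcal O$ and those of $S$ in $\Pi\mathcal S$. If $D_\Lambda$ is the derivative along $\dot\zeta_j=\zeta_j\Lambda_j$, then up to terms of degree at least $3N$,*

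$$iD_\Lambda Z_j=\Omega_j(|Z|^2)Z_j+\partial_{\bar z_j}\mathcal P(Z,F),\qquad iD_\Lambda F=BF+S,\qquad S=\Pi\nabla_{\bar f}\mathcal P(Z,F). \tag{4.1}$$

*Moreover $F,S\in\mathcal I$, and both $Z_j-\zeta_j$ and $\zeta_j(\Lambda_j+i\Omega_j)$ lie in $\mathcal I_j\mathcal I$. Finally,*

$$2|\zeta_j|^2\operatorname{Re}\Lambda_j\equiv-2\pi\sum_\mu\mu_j\langle G_\mu(\zeta),\delta(B-\mu\cdot\omega)G_\mu(\zeta)\rangle \pmod{\mathfrak m\mathcal I^2}. \tag{4.2}$$

*Proof.* We use induction on the degree, starting from $\Lambda_j(0)=-i\omega_j$. Consider a monomial $\zeta^\beta\bar\zeta^{\beta'}$ and put $\mu=\beta-\beta'$.

The coefficient of $Z_j$ appears multiplied by $\mu\cdot\omega-\omega_j$. By (H2) we can solve for it unless $\mu=e_j$. In that case we set it to zero and solve for $\Lambda_j$.

The coefficient of $F$ is obtained by applying $-(B-\mu\cdot\omega-i0)^{-1}$ to known terms. These lie in $\Pi\mathcal S$ or are multiples of earlier coefficients with the same $\mu$. So it lies in $\mathcal O$.

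The memberships propagate for the following reasons. The operator $D_\Lambda$ preserves monomial ideals. Substituting $Z$ for $\zeta$ changes any polynomial by an element of $\mathcal I$. Also $|Z_k|^2-|\zeta_k|^2\in\mathcal I^2$. Hence $S\in\mathcal I$, and both $\partial_{\bar z_j}\mathcal P(Z,F)$ and $\Omega_j(|Z|^2)Z_j-\Omega_j(|\zeta|^2)\zeta_j$ lie in $\mathcal I_j\mathcal I$.

Modulo $\mathfrak m\mathcal I$, the second equation gives $F\equiv-\sum_\mu(B-\mu\cdot\omega-i0)^{-1}G_\mu(\zeta)$. Multiply the first equation by $\bar\zeta_j$, and keep the monomials that depend only on the $|\zeta_k|^2$. Modulo $\mathfrak m\mathcal I^2$, all terms containing $Z-\zeta$ or $\mathcal P_2$ drop out. Taking imaginary parts and using

$$\operatorname{Im}(\bar\zeta_j\partial_{\bar\zeta_j}\mathcal P_1)=-\sum_\mu\mu_j\operatorname{Im}\langle F,G_\mu(\zeta)\rangle$$

gives (4.2). ∎

Split $\zeta=(x,y)$ into excited and unexcited variables. If $\mathcal J$ contains all indices, there is no $y$. Put $p_j=|x_j|^2$ and $\Lambda^0=\Lambda|_{y=0}$.

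For $l\notin\mathcal J$, consider the monomials of $\mathcal P_1$ whose $y$ part is $y_l$ or $\bar y_l$. Let $\nu_l\ge1$ be their least degree in $x,\bar x$, replaced by $N$ if it exceeds $N$ or if there are none. Set

$$\mathfrak s=\sum_{l\notin\mathcal J}|x|^{\nu_l}|y_l|+|y|^2 .$$

Elements of $\mathcal I$ are $O(|x|^N+\mathfrak s)$, and those vanishing at $y=0$ are $O(\mathfrak s)$. Elements of $\mathcal I_j$ are $O(\iota_j)$, where

$$\iota_j=|x|^{N-1}+|y|\quad(j\in\mathcal J),\qquad \iota_l=|x|^{\nu_l}+|y|\quad(l\notin\mathcal J).$$

**Lemma 4.3.** *Let $\zeta$ be small, $j\in\mathcal J$ and $l\notin\mathcal J$. There is $\gamma_l>0$ such that*

$$2p_j\operatorname{Re}\Lambda_j^0=-\sum_{|\mu|=N}\mu_j\Gamma_\mu p^{[\mu]}+O(|p|^{N+1}), \tag{4.3}$$

$$p_j\operatorname{Re}(\Lambda_j-\Lambda_j^0)=O(\mathfrak s^2),\qquad 2\operatorname{Re}\Lambda_l\le-\gamma_l|x|^{2\nu_l}+C(|x|^{2N}+|y|^2). \tag{4.4}$$

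*The sum is over resonant $\mu$ supported in $\mathcal J$. In particular $\operatorname{Re}\Lambda_j^0=O(|p|^{N-1})$.*

*Proof.* Equation (4.3) is (4.2) at $y=0$.

For (4.4) there is one excited mode. A generator of $\mathcal I$ free of $y$ is then divisible by $x^N$ or $\bar x^N$. So if $p^c|y_l|^2\in\mathcal I^2$, either $c\ge N$, or the monomial is divisible by two generators linear in $y_l,\bar y_l$. In both cases $c\ge\nu_l$. This proves the first estimate, and the second when $\nu_l=N$.

Let $\nu_l<N$. The same argument shows $p^{\nu_l}|y_l|^2\notin\mathfrak m\mathcal I^2$, so its coefficient can be read from (4.2). A resonant monomial with $y$ part $\bar y_l$ has $\mu_j\omega_j>m$, which forces $\mu_j\ge N$. Hence the relevant monomials, of degree $\nu_l$ in $x,\bar x$, all have $\mu_l=1$. They have distinct $\mu$. The coefficient is therefore $-\sum\Gamma_{\beta\beta'}<0$, and it absorbs the higher powers of $p$. ∎

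## 5. The radiation field

Set

$$\alpha=\varepsilon^N,\qquad T=\varepsilon^{-2N+\theta},\qquad L=T^{1/2},\qquad \kappa=\log(1/\varepsilon).$$

Thus $\alpha L=\varepsilon^{\theta/2}$ and $\varepsilon^{2N-2}\le1/L$. For the true solution, define $\zeta(t)$ by $z=Z(\zeta)$, and put

$$g=f-F(\zeta),\qquad \rho=\|g\|_{-\sigma}.$$

Energy conservation gives $|\zeta|+\|f\|\lesssim\varepsilon$. By (3.3), $|x(0)-x_0|+|y(0)|+\|f(0)\|\lesssim\alpha$.

Throughout this section we assume that, on an interval $[0,T_*]$ with $T_*\le T$,

$$\|\rho\|_{L^2}+\|\mathfrak s\|_{L^2}+\sup|y|\le\alpha\kappa,\qquad \sup\|f\|_\infty\le\alpha\kappa^2. \tag{5.1}$$

Then $\mathfrak s\lesssim\alpha$ and $\rho\lesssim\alpha\kappa^2$. With $\mathcal N_\infty=\nabla_{\bar f}\mathcal U_\infty$, the field satisfies

$$i\dot f=Bf+\Sigma+\Pi\mathcal N_\infty(f)+R, \tag{5.2}$$

where $\Sigma=\Pi\nabla_{\bar f}\mathcal P(z,f)$, $\|\Sigma\|_\sigma\lesssim\alpha\kappa^2$ and $\|R\|\lesssim\varepsilon^{3N}$.

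Put $E_j=\dot\zeta_j-\zeta_j\Lambda_j$. Subtracting (4.1) from the equation for $z$ shows that the $j$-th component of $DZ\cdot E$ is $O((\iota_j+\rho)\rho+\varepsilon^{3N})$. The $j$-th row of $DZ-1$ is $O(\iota_j)$. Hence

$$|E_j|\lesssim(\iota_j+\rho)\rho+\varepsilon^{3N}. \tag{5.3}$$

By (4.4), the excited modes therefore satisfy

$$\dot x_j=x_j\Lambda_j^0(p)+e_j,\qquad \dot p_j=2p_j\operatorname{Re}\Lambda_j^0(p)+e_j', \tag{5.4}$$

with $|e|\lesssim\varepsilon^{N-1}\rho+\varepsilon\alpha^2\kappa^2$ and $|e'|\lesssim\alpha(\rho+\mathfrak s)+\varepsilon^{3N+1}$.

### 5.1 The source

A *signal at $\mu$* is a finite sum

$$\eta(t)=\sum_{0\le r\le T/L+1}h_r(t/L-r)\,e^{-i\tau_rt},$$

where the $h_r$ are bounded in $C_c^\infty[-1,1]$ and

$$\tau_r=\mu\cdot\omega+O(\varepsilon^2),\qquad |\tau_r-\tau_{r'}|\lesssim\varepsilon^{\theta/2}|r-r'|/L .$$

**Lemma 5.1.** *We have $\Sigma=\Sigma_0+\Sigma_1$ with $\|\Sigma_1\|_Y\lesssim\alpha\kappa$. Here $\Sigma_0$ is a sum of boundedly many terms $\alpha\eta(t)G$. In each, $G\in\Pi\mathcal S$ is fixed and $\eta$ is a signal at some $\mu$ supported in $\mathcal J$ with $|\mu|<3N$.*

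*Proof.* In $\ell^2_\sigma$ we have $\Sigma=S(x,0)+O(\rho+\mathfrak s+\varepsilon^{3N})$.

Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_r\phi(\cdot-r)=1$. Put $t_r=\min(rL,T_*)$. Let $x^{(r)}$ solve $\dot x_j=x_j\Lambda_j^0$ with $x^{(r)}(t_r)=x(t_r)$, and define

$$\Sigma_0=\sum_{0\le r\le T_*/L+1}\phi(t/L-r)\,S(x^{(r)}(t),0).$$

Let $I_r$ be the set of $t\in[0,T_*]$ with $|t-t_r|\le2L$. The vector field for $p$ in (5.4) has Lipschitz constant $O(1/L)$, and $\operatorname{Re}\Lambda^0=O(1/L)$. Gronwall's inequality gives, on $I_r$,

$$|p-p^{(r)}|\lesssim\int_{I_r}|e'|,\qquad |x-x^{(r)}|\lesssim\int_{I_r}|e|+\varepsilon L\int_{I_r}|e'| .$$

We have $\|e\|_{L^2}\lesssim\varepsilon^{N-1}\alpha\kappa+\varepsilon\alpha^2\kappa^2L$ and $\|e'\|_{L^2}\lesssim\alpha^2\kappa$. Therefore

$$\|S(x,0)-\Sigma_0\|_{L^2\ell^2_\sigma}\lesssim\varepsilon^{N-1}\big(L\|e\|_{L^2}+\varepsilon L^2\|e'\|_{L^2}\big)\lesssim\alpha .$$

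For $q\ge1$, $\partial_t^qp^{(r)}=O(\alpha^2\varepsilon^{(2N-2)(q-1)})=O(L^{-q-1})$. So $x^{(r)}_j$ is $x_j(t_r)e^{i(t-t_r)\operatorname{Im}\Lambda_j^0(p(t_r))}$ times a function of $(t-t_r)/L$ with bounded derivatives. Each monomial of $S$ thus gives a signal with $\tau_r=-\mu\cdot\operatorname{Im}\Lambda^0(p(t_r))$. The bound on $\tau_r-\tau_{r'}$ follows from $|\dot p|\lesssim\alpha^2\kappa^2$. ∎

### 5.2 Wave trains

A *packet* with center $n_0\in\mathbb R$ and wave number $k$ is a sequence $e^{ikn}b((n-n_0)/L)$ with $b$ a Schwartz function. A *train* is a finite sum of packets such that:

- the centers $n_r$ are $cL$-separated;
- the wave numbers are $k(n_r)$, where $k:\mathbb R\to\mathbb R$ has Lipschitz constant at most $C\varepsilon^{\theta/2}/T$;
- the profiles $b_r$ lie in a bounded subset of Schwartz space.

The constants are independent of $\varepsilon$ and $t$, and will change only finitely many times. We write $h\in M\mathcal W$ if $h$ is an integral of trains with common constants against a measure of total variation $O(M)$. Separation of the centers then gives $\|h\|_\infty\lesssim M$.

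**Lemma 5.2.**

*(a) Trains are preserved by conjugation, translation, products, and $e^{-itB_0}$ for $|t|\le3T$.*

*(b) Let $k\in\pm\mathcal K$, let $\eta$ be a signal at $\mu$ with $\mu\cdot\omega=\varpi(k)$, and let $G\in\mathcal S$ have Fourier support close to $k$. Then $\mathcal D_0[\eta G](t)\in\kappa\mathcal W$ for $0\le t\le T$.*

*(c) Let $\Psi$ have Fourier support close to $k\in\mathcal K$, and suppose $|\Psi|\le M\langle n_-\rangle^{-Q}$ with $Q>2$, where $n_\pm=\max(\pm n,0)$. Then $|\mathcal D_0\Psi|\lesssim M\langle n_+\rangle^2\langle n_-\rangle^{2-Q}$. The reflected statement holds for $-k$.*

*Proof.* (a) Conjugation and translation are clear. In a product of two trains, keep the centers $n_r$ of the first and use the wave numbers $(k+k')(n_r)$. With $s_{rr'}=(n_r-n'_{r'})/L$, the new profile is

$$b_r(s)\sum_{r'}e^{i(k'(n'_{r'})-k'(n_r))(n_r+Ls)}\,b'_{r'}(s+s_{rr'}).$$

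Each exponential has frequency $O(|s_{rr'}|)=O(|s|+|s+s_{rr'}|)$ in $s$. So all derivatives of the sum are polynomially bounded in $s$, and the profiles are bounded in Schwartz space.

The flow moves the center of a packet by $t\varpi'(k)$. Apart from a constant phase, it multiplies $\hat b(\xi)$ by

$$\exp\big(-it[\varpi(k+\xi/L)-\varpi(k)-\varpi'(k)\xi/L]\big).$$

Since $|t|\le3L^2$, this factor has polynomially bounded derivatives. The map $n\mapsto n+t\varpi'(k(n))$ is bi-Lipschitz with constants $1+o(1)$. So the image is a train.

(b) Choose a Schwartz function $\varphi$ with integral one and small Fourier support. Write $1_{[0,t]}=1_{[0,t]}*\varphi+\varphi_1$. Then $\|\varphi_1\|_{L^1}\lesssim1$. If $b(0)=1$, then

$$\delta_{n'}(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik(n-n')}b((n-n')/L)\,dk .$$

Hence $G\in\mathcal W$, and by (a) the contribution of $\varphi_1$ lies in $\mathcal W$.

The function $1_{[0,t]}*\varphi$ is an integral of exponentials $e^{-i\lambda s}$, with $\lambda$ small, against a measure of total variation $O(\kappa)$. Fix $\lambda$ and define $k_r$ near $k$ by $\varpi(k_r)=\tau_r+\lambda$. Integrate the $r$-th term of $\eta$ over all $s\in\mathbb R$. Up to a constant phase, the result has Fourier transform

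$$e^{-i(t-rL)\varpi(\xi)}\,\hat G(\xi)\,L\,\check h_r\big(L(\varpi(\xi)-\varpi(k_r))\big).$$

Since $\varpi'\ne0$ on the support, this is the flow for time $t-rL$ of a packet with center $0$ and wave number $k_r$. Its center is therefore $n_r=(t-rL)\varpi'(k_r)$.

From $|k_r-k_{r'}|\lesssim\varepsilon^{\theta/2}|r-r'|/L$ we get $|n_r-n_{r'}|\gtrsim L|r-r'|$. Hence $|k_r-k_{r'}|\lesssim\varepsilon^{\theta/2}|n_r-n_{r'}|/T$, and the sum over $r$ is a train.

(c) Insert a Fourier cutoff on whose support $\varpi'\ge2c>0$. The kernel of the cut off propagator at time $s\ge0$ is bounded. For $n-n'\le cs$ it decays faster than any power of $1+s+|n-n'|$, so this region contributes $O(M\langle n_-\rangle^{-Q})$. The rest contributes $O\big(M\sum_{n'<n}(n-n')\langle n'_-\rangle^{-Q}\big)$. ∎

### 5.3 The radiation does not return

**Proposition 5.3.** *Under (5.1), for small $\varepsilon$,*

$$\sup\|f\|_\infty\lesssim\alpha\kappa,\qquad \|\mathcal D\mathcal N_\infty(f)\|_{L^2\ell^2_{-\sigma}}\le\alpha .$$

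*Proof.* Call a term *negligible* if it is $O(\alpha\varepsilon^{\theta/4})$ in $X$, or in $Y$ for a source. A source of size $\alpha^2\kappa^C$ in $\ell^2_\sigma$ is negligible, because $\alpha L=\varepsilon^{\theta/2}$. So is a nonlocalized quartic term in $f$, whose $L^1\ell^2$ norm is $O(T\alpha^3\kappa^6\varepsilon)$. By (2.3), if $h$ is negligible then so is $\mathcal D(i\partial_t-B_0)h$.

Fix an integer $q_*$ with $\theta q_*\ge2N+1$. Then fix $c_0>0$ so small that $\varpi'$ and the phases in Step 4 do not vanish within distance $3^{q_*+1}c_0$ of the relevant points of $\pm\mathcal K$.

*Step 1: the linear wave.* For each term $\alpha\eta G$ of $\Sigma_0$, choose $\chi$ equal to one near $\mu\cdot\omega$, with $\varpi^{-1}(\operatorname{supp}\chi)$ within $c_0$ of $\pm\mathcal K$. Take $\chi=0$ if $\mu$ is not resonant.

In the part $(1-\chi(B))G$, integrate by parts in time using $(B-\tau_r)^{-1}$. The boundary terms are $O(\alpha)$ in $\ell^2$. The new source is $O(\alpha/L)$ in $\ell^2_\sigma$, hence $O(\alpha)$ in $Y$. To the part $\chi(B)G$, apply Lemma 2.1(e). With Lemma 5.1 and (2.2), we obtain

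$$f=w^{(0)}+\mathcal D\mathcal N_\infty(f)+O_{L^\infty\ell^2}(\alpha\kappa),\qquad w^{(0)}=\sum_{k\in\pm\mathcal K}w^{(0)}_k. \tag{5.5}$$

Each $w_k^{(0)}$ is a finite sum of terms $\alpha\mathcal D_0[\eta\tilde G]$, with $\tilde G\in\mathcal S$ Fourier supported within $c_0$ of $k$.

*Step 2: quadratic terms.* Up to negligible terms, $\mathcal N_\infty(f)$ is $\sum_\pm1_\pm(Q_\pm(f)+C'_\pm(f))$. Here $Q_\pm$ and $C'_\pm$ are translation invariant quadratic and cubic forms in $f,\bar f$ with smooth symbols.

The number $\varpi(k)$ is the length of the vector $(m,2|\sin(k/2)|)$. Since $|\sin|$ is subadditive and $m>0$,

$$\varpi(k_1+k_2)<\varpi(k_1)+\varpi(k_2). \tag{5.6}$$

So no quadratic phase vanishes. Dividing the symbols by the phases gives forms $\tilde Q_\pm$ with $(i\partial_t-B_0)\tilde Q_\pm=Q_\pm$ on free solutions.

Put $h=\sum1_\pm\tilde Q_\pm(f)$. It is negligible, since $\|h\|_X\lesssim\varepsilon\alpha\kappa^2+\alpha^2\kappa^4L$. By (5.2), $(i\partial_t-B_0)f-\mathcal N_\infty(f)-R$ is $O(\alpha\kappa^2)$ in $\ell^2_\sigma$. Commutators with $1_\pm$ give localized terms. Therefore

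$$\mathcal N_\infty(f)=(i\partial_t-B_0)h+\sum_\pm1_\pm C_\pm(f)+\text{negligible}, \tag{5.7}$$

where $C_\pm$ are translation invariant cubic forms with smooth symbols.

*Step 3: the nonlinear wave.* For a family $(w_k)_{k\in\pm\mathcal K}$, write $w_\pm=\sum_{k\in\pm\mathcal K}w_k$ for the sums over positive and negative $k$, and $w=w_++w_-$. Let $C_k^{\rm res}(w)$ collect the terms of $C_\pm(w_\pm)$ with arguments $w_k,w_{k'},\bar w_{k'}$. Define

$$w_k^{(q+1)}=w_k^{(0)}+\mathcal D_0C_k^{\rm res}(w^{(q)}).$$

A cubic form with smooth symbol is an absolutely convergent sum of products of translates. Also $T(\alpha\kappa)^2=\varepsilon^\theta\kappa^2$ is small. Lemma 5.2 and induction give, for $q\le q_*+1$:

- $w_k^{(q)}\in\alpha\kappa\mathcal W$, and $\|w_k^{(q)}\|\lesssim\alpha T$;
- $w_k^{(q)}$ has Fourier support within $3^qc_0$ of $k$;
- $|w_k^{(q)}(n)|\lesssim_Q\alpha\kappa\langle n\rangle^{-Q}$ for $kn\le0$ and every $Q$;
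- $\|w_k^{(q)}-w_k^{(0)}\|_{-\sigma}\lesssim(\alpha\kappa)^3$.

The supremum bound also gives $\|w^{(q+1)}-w^{(q)}\|\lesssim(\varepsilon^\theta\kappa^2)^{q+1}\alpha T$. Put $w=w^{(q_*)}$ and $w'=w^{(q_*+1)}$. Then $\|w'-w\|\lesssim\alpha$.

*Step 4: comparison.* Let $M=\sup\|f-w\|$. Replacing $f$ by $w$ in the cubic terms of (5.7) costs $O(\varepsilon^\theta\kappa^4M)$ in $Y$. By the one sided decay in Step 3, replacing $1_\pm C_\pm(w)$ by $C_\pm(w_\pm)$ is negligible.

Consider the terms of $C_\pm(w_\pm)$ not included in any $C_k^{\rm res}$. Their phases do not vanish on the Fourier supports. This follows from (H3) for terms with exactly one conjugate, and from (5.6) for the others. Dividing by the phases gives a cubic expression $h'$ with

$$\|h'\|_X\lesssim(\alpha\kappa)^2\alpha T+(\alpha\kappa)^3L .$$

These terms equal $(i\partial_t-B_0)h'$, up to errors produced by the sources of the $w_k$. The localized sources give $O(\alpha^3\kappa^2L)$ in $Y$. The cubic sources give $O(\alpha^5\kappa^4T^2)=O(\alpha\varepsilon^{2\theta}\kappa^4)$. All of this is negligible.

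Finally, $\sum_kC_k^{\rm res}(w)=(i\partial_t-B_0)(w'-w^{(0)})$. Apply (2.3) and the last bound listed in Step 3. We get

$$\mathcal D\mathcal N_\infty(f)=w'-w^{(0)}+O_X\big(\alpha\varepsilon^{\theta/4}+\varepsilon^\theta\kappa^4M\big). \tag{5.8}$$

Inserting this in (5.5) gives $M\lesssim\alpha\kappa$, and so $\|f\|_\infty\lesssim\alpha\kappa$. The second claim follows from (5.8), since $\|w'-w^{(0)}\|_{L^2\ell^2_{-\sigma}}\lesssim(\alpha\kappa)^3L$. ∎

## 6. Large time behavior near the kink

### 6.1 Proof of the theorems

We first improve (5.1). Subtracting (4.1) from (5.2) gives, in $\ell^2_{-\sigma}$,

$$i\dot g=Bg-iDF(\zeta)E+\Pi\big[\nabla_{\bar f}\mathcal P(Z,F+g)-\nabla_{\bar f}\mathcal P(Z,F)\big]+\Pi\mathcal N_\infty(f)+R+R' .$$

Here $R'$ is a combination of fixed elements of $\mathcal O$ with coefficients $O(\varepsilon^{3N})$. The term $DF\cdot E$ is such a combination with coefficients $O(\varepsilon\rho+\varepsilon^{3N})$. The bracket is $O(\varepsilon\rho)$ in $\ell^2_\sigma$. The initial value is $f(0)-F(\zeta(0))$, where $\|f(0)\|\lesssim\alpha$ and $F(\zeta(0))$ has coefficients $O(\alpha)$.

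Lemma 2.1(c), (2.2) and Proposition 5.3 give $\|\rho\|_{L^2}\lesssim\alpha+\varepsilon\|\rho\|_{L^2}$. Hence

$$\|\rho\|_{L^2}\lesssim\alpha. \tag{6.1}$$

For an unexcited mode, (4.4), (5.3) and Young's inequality give

$$\frac d{dt}|y_l|^2+\frac{\gamma_l}2|x|^{2\nu_l}|y_l|^2\lesssim\rho^2+\alpha^4\kappa^4 .$$

Since $\alpha^4\kappa^4T\le\alpha^2$, integration yields

$$\sup|y|+\|\mathfrak s\|_{L^2}\lesssim\alpha. \tag{6.2}$$

Estimates (6.1), (6.2) and Proposition 5.3 improve (5.1) by a factor of order $\kappa$. By continuity they hold on $[0,T]$.

*Proof of Theorem 3.2.* Integrate the second equation of (5.4), using (4.3) and $\int_0^t|e'|\lesssim\alpha^2t^{1/2}+\varepsilon^{3N+1}t$. This gives (3.4). The maps $Z$ and $\mathcal T$ differ from the identity by quadratic terms, so $p_j=P_j+O(\varepsilon^3)$. The last statement follows from Gronwall's inequality, since (1.2) has Lipschitz constant $O(\varepsilon^{2N-2})$. ∎

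*Proof of Theorem 3.1.* As long as $|x|\ge\alpha$, (4.3), (5.3) and (6.2) give

$$\dot p=-N\Gamma p^N+b(t)p,\qquad |b|\lesssim\alpha^2+\rho+\rho^2/\alpha .$$

By (6.1), $\|b\|_{L^1}\lesssim\varepsilon^{\theta/2}$. The equation for $p^{1-N}$ is linear, and gives

$$p(t)^{1-N}=\big(p(0)^{1-N}+N(N-1)\Gamma t\big)\big(1+O(\varepsilon^{\theta/2})\big).$$

In particular $p\gtrsim\min(\varepsilon^2,1/T)\gg\alpha^2\kappa^2$, so $|x|\ge\alpha$ persists up to $T$.

Now $p(0)=\varepsilon^2(1+O(\varepsilon))$. Lemma 4.1 gives $\langle\xi_j,a\rangle=x+O(p)$ and $\|a-x\xi_j\|_\infty\lesssim p+\alpha\kappa$. Both claims follow. ∎

### 6.2 Discrete $\phi^4$ at strong discreteness

For small $d$, let $K$ be the intersite kink, obtained from $1_+-1_-$ by the implicit function theorem.

**Corollary 6.1.** *For all sufficiently small $d$, there are two internal modes, the Goldstone mode $\omega_1$ and the shape mode $\omega_2$. With both excited, (H1)–(H3) hold and $N=5$. The power equations are*

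$$\dot P_1=2\Gamma P_1^2P_2^3,\qquad \dot P_2=-3\Gamma P_1^2P_2^3,\qquad \Gamma>0 .$$

*Fix $c>0$. For data (3.3) with $P_1(0)\ge c\varepsilon^2$, and for $\varepsilon^{-8}\ll t\le\varepsilon^{-10+\theta}$,*

$$P_2(t)=o(\varepsilon^2),\qquad P_1(t)=P_1(0)+\tfrac23P_2(0)+o(\varepsilon^2).$$

So a wobbling kink, perturbed by any fixed fraction of Goldstone mode, turns at leading order into a Goldstone oscillation.

*Proof.* We have $K_1=-K_0=1-d^2+O(d^4)$. Up to a potential that is $O(d^2)$ in an exponentially weighted norm, $H=2d^{-2}+H_*$, where

$$H_*=-\Delta-6\cdot1_{\{0,1\}} .$$

On even or odd sequences, restricted to $n\ge1$, put $\mathbf e_x=(x^{n-1})_{n\ge1}$. Then

$$(H_*-\lambda)\mathbf e_x=(2-\lambda-x-x^{-1})\mathbf e_x+(x^{-1}-b)\delta_1, \tag{6.3}$$

with $b=7$ in the even case and $b=5$ in the odd case. So $H_*$ has no threshold resonance and exactly two eigenvectors. They are the even $\phi_1=\mathbf e_{1/7}$, with $\lambda_1=-36/7$, and the odd $\phi_2=\mathbf e_{1/5}$, with $\lambda_2=-16/5$. These properties persist for small $d$, which gives (H1).

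Among $|\mu|\le15$, only $\mu=(-q,1+q)$ can have $\mu\cdot\omega$ near $\mathcal B$. For these,

$$(\mu\cdot\omega)^2=2d^{-2}+\frac{68q-112}{35}+O(d^2).$$

The fraction is never $0$ or $4$, and it lies in $(0,4)$ exactly when $q=2,3$. Also $\mu\cdot\omega\ne0$ for $0<|\mu|\le15$. This gives (H2) and $N=5$, with the single resonance $\mu=(-2,3)$ of that order. The nontrivial combinations in (H3) correspond to $q=1$ and $q=4$, which lie outside the band.

We now run (3.1) with $\mathcal N=d^{-2}(3Kv^2+v^3)$. Let $\phi$ collect the terms with $\nu_1+\nu_2=1$. To leading order, the zeroth and second harmonics are $-3K|\phi|^2$ and $K\phi^2/2$. So the first harmonic of $d^2\mathcal N$ is

$$(-18+3+3)|\phi|^2\phi=-12|\phi|^2\phi .$$

The inverse in (3.1) is of order one when $\nu_1+\nu_2=\pm1$, and $O(d^2)$ otherwise. Thus the leading part of $\mathcal G_\mu$ is linear in the cubic coefficients with $\nu=(-1,2)$ and $\nu=\pm(2,-1)$. It follows that $\mathcal G_\mu$ is a nonzero multiple of $G_*+O(d^2)$, where

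$$G_*=2\phi_1\phi_2\,\big(H_*+\tfrac{44}{35}\big)^{-1}[\phi_1\phi_2^2]+\phi_2^2\,\big(H_*+\tfrac{248}{35}\big)^{-1}[\phi_1^2\phi_2].$$

It suffices to show that $G_*$ is not orthogonal to the odd solution of $H_*\psi=\frac{24}{35}\psi$ with $\psi_1=1$. The recurrence gives

$$\sum_{n\ge1}\psi_nx^{n-1}=\frac{1-5x}{1-\frac{46}{35}x+x^2}\in(0.95,1)\qquad\text{for }0<x\le0.01. \tag{6.4}$$

Let $y+y^{-1}=2-\lambda$ with $0<y<1$. By (6.3),

$$(H_*-\lambda)^{-1}\mathbf e_x=\frac1{2-\lambda-x-x^{-1}}\Big(\mathbf e_x-\frac{x^{-1}-b}{y^{-1}-b}\,\mathbf e_y\Big).$$

In the first term of $G_*$, $x=1/175$, $b=7$ and $2.9<y^{-1}<3$. Both coefficients are negative, and that of $\mathbf e_y$ is below $-168/(172\cdot4.1)<-0.23$.

In the second term, $x=1/245$, $b=5$ and $y^{-1}>8.9$. The coefficient of $\mathbf e_x$ is negative, and that of $\mathbf e_y$ lies between $0$ and $240/(235\cdot3.9)<0.27$.

After multiplication by $\phi_1\phi_2=\mathbf e_{1/35}$ or $\phi_2^2=\mathbf e_{1/25}$, all the ratios are below $0.01$. Hence (6.4) gives

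$$\sum_{n\ge1}\psi_nG_{*,n}<-2(0.23)(0.95)+0.27<0 .$$

So $\Gamma>0$ for small $d$.

By (3.4), up to $o(\varepsilon^2)$, $p_1$ increases, $p_2$ decreases and $3p_1+2p_2$ is constant. Also $\int_0^tp_1^2p_2^3\lesssim\varepsilon^2$. Hence $\min_{[0,t]}p_2^3\lesssim\varepsilon^{-2}/t=o(\varepsilon^6)$, and the conclusion follows. ∎

### 6.3 Discrete $\phi^4$ near the continuum limit

If $V$ is even and $K_{1-n}=-K_n$, the odd sequences form an invariant subspace. All our constructions respect this symmetry, and Lemma 2.1 has the same proof on the half line. So the theorems hold for odd data, with the hypotheses imposed on the restriction of $H$.

**Corollary 6.2.** *For the $\phi^4$ equation with $d$ large and odd data, Theorem 3.1 applies to the shape mode with $N=2$ and $\Gamma>0$. Its amplitude is $\varepsilon(1+2\Gamma\varepsilon^2t)^{-1/2}(1+o(1))$ up to time $\varepsilon^{-4+\theta}$.*

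*Proof.* Put $s=(n-\frac12)/d$. We use three known facts about $-\partial_s^2+2-3\operatorname{sech}^2(s/\sqrt2)$ on odd functions [KMM, DM]. Its only eigenvalue is $3/2$, it has no threshold resonance, and the continuum analogue of (3.2) is positive.

This operator is invertible, so a contraction argument gives an odd kink $\tanh(s/\sqrt2)+O(d^{-2}e^{-c|s|})$. The Volterra equations for the Jost solutions of $d^2H$ then converge to the continuum ones, locally uniformly in the spectral parameter. The three facts therefore pass to large $d$.

At the upper edge, multiplication by $(-1)^n$ leads to the limit $-\partial_s^2+3\operatorname{sech}^2(s/\sqrt2)$. This has neither eigenvalues nor a threshold resonance, which completes (H1).

Condition (H2) holds because $q\sqrt{3/2}\ne\sqrt2$ for integers $q$. Condition (H3) holds because the limiting dispersion relation $\sqrt{2+k^2}$ is strictly convex. ∎

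## 7. Summary and open questions

We have proved the power equations and the law $t^{-1/(2N-2)}$ for lattice kinks, at every order of resonance and with no flatness assumption on the potential. Together with the existence theorem of [KW], this covers both alternatives for a nondegenerate internal mode. If no harmonic meets the band, the mode continues to a periodic solution. Otherwise it follows Theorem 3.1, and decays whenever $\Gamma>0$.

Several questions remain.

- **Infinite time.** We do not prove asymptotic stability. Heuristically, the emitted wave becomes nonlinear at time $\varepsilon^{-2N}$, and its chirp may focus then. A longer time scale would need to account for these effects.
- **Larger classes of data.** For $N\ge3$, the data must include the nonresonant corrections contained in $\Phi$. General radiation of size $\varepsilon$ is not covered.
- **Other values of $d$.** We verified the hypotheses only in the two regimes of section 6. For the SG Goldstone mode, the computations of [KW] indicate $N=3,4,5$ on successive intervals of $d$. There Theorem 3.1 gives their three exponents, conditionally on (H1)–(H3) and $\Gamma>0$.

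## References

[B] D. Bambusi, Asymptotic stability of breathers in some Hamiltonian networks of weakly coupled oscillators, Comm. Math. Phys. 324 (2013).

[BC] D. Bambusi, S. Cuccagna, On dispersion of small energy solutions to the nonlinear Klein Gordon equation with a potential, Amer. J. Math. 133 (2011).

[CDKP] G. Chen, G. Y. Diebou, A. Kairzhan, F. Pusateri, Global dynamics for the 1d quartic Klein-Gordon equation with an internal mode, arXiv:2610.06456.

[CLY] G. Chen, Y. Li, Z. Yang, Asymptotic stability of moving kinks with an internal mode, arXiv:2611.13279.

[CM] S. Cuccagna, M. Maeda, Asymptotic stability of kink with internal modes under odd perturbation, arXiv:2203.13468.

[CT] S. Cuccagna, M. Tarulli, On asymptotic stability of standing waves of discrete Schrödinger equation in $\mathbb Z$, SIAM J. Math. Anal. 41 (2009).

[DM] J.-M. Delort, N. Masmoudi, Long-time dispersive estimates for perturbations of a kink solution of one-dimensional cubic wave equations, Mem. Eur. Math. Soc. (2022).

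[EKT] I. Egorova, E. Kopylova, G. Teschl, Dispersion estimates for one-dimensional discrete Schrödinger and wave equations, J. Spectr. Theory 5 (2015).

[KMM] M. Kowalczyk, Y. Martel, C. Muñoz, Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space, J. Amer. Math. Soc. 30 (2017).

[KPS] P. G. Kevrekidis, D. E. Pelinovsky, A. Stefanov, Asymptotic stability of small bound states in the discrete nonlinear Schrödinger equation, SIAM J. Math. Anal. 41 (2009).

[KW] P. G. Kevrekidis, M. I. Weinstein, Dynamics of lattice kinks, Physica D 142 (2000), arXiv:nlin/0003006.

[LLY] Z. Lei, J. Liu, Z. Yang, Energy transfer, weak resonance, and Fermi's golden rule in Hamiltonian nonlinear Klein-Gordon equations, arXiv:2201.06490; see also arXiv:2307.16191.

[M] M. Maeda, Stabilization of small solutions of discrete NLS with potential having two eigenvalues, arXiv:1908.08630.

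[PK] M. Peyrard, M. D. Kruskal, Kink dynamics in the highly discrete sine-Gordon system, Physica D 14 (1984).

[S] J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).

[SW] A. Soffer, M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, Invent. Math. 136 (1999).
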